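\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Cotangent Bundles of Wehler Manifolds and Enriques Surfaces]{Positivity of Cotangent Bundles on Wehler Manifolds and Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pseudoeffective cone of the projectivized cotangent bundle for Calabi--Yau manifolds of Wehler type of every dimension at least three, and for all unnodal Enriques surfaces. In both cases we also classify the line bundles whose tensor product with the cotangent bundle is nef or ample.
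\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Kobayashi \cite{Kob80}, a simply connected compact K\"ahler manifold with vanishing first Chern class carries no symmetric differentials. For K3 surfaces and strict Calabi--Yau manifolds more is true: the cotangent bundle is not even pseudoeffective. This was shown by Nakayama \cite{Nak04} in dimension two, by Druel \cite{Dru18} in dimension three, and by H\"oring and Peternell \cite{HP19} in general.

\medskip
These theorems are qualitative. They do not say how positive a line bundle $N$ must be before $\Sym^m\Omega_X\otimes N$ can have a section. In its asymptotic form, this question asks for the pseudoeffective cone of $\PP(\Omega_X)$. Equivalently, it asks for which real divisor classes $D$ the twisted bundle $\Omega_X\tw{D}$ is pseudoeffective.

\medskip
The problem is delicate already for surfaces. Gounelas and Ottem \cite{GO20} solved it for K3 surfaces of Picard number one in infinitely many degrees, by restricting divisors from the Hilbert square (see also \cite{Bal23}). Anella and H\"oring proved that on a K3 surface any nef twist with $D^2\geq 8$ suffices, gave analogous results for hyperk\"ahler manifolds \cite{AH21}, and made a detailed study of K3 surfaces of degree two \cite{AH22}. On very general Enriques surfaces, Faro \cite{Far26} constructed families of curves along which the cotangent bundle fails to be nef. We are not aware of a determination of the cone for an Enriques surface, or for a strict Calabi--Yau manifold of dimension at least three. In this paper we give one in both settings.

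\medskip
In Section \ref{sec: surfaces} we prove a sharp inequality for twisted symmetric differentials on a K3 surface of tridegree $(2,2,2)$ in $(\PP^1)^3$. It rests on the fact that the three elliptic pencils define divisors in the projectivized cotangent bundle with no common point.

\medskip
In Section \ref{sec: wehler} we pass to Wehler manifolds, which include the general hypersurface $X$ of multidegree $(2,\dots,2)$ in $(\PP^1)^{n+1}$. By averaging over the K3 fibrations of $X$, we prove that
$$
H^0\bigl(X,\Sym^m\Omega_X\otimes\OO_X(a_1,\dots,a_{n+1})\bigr)=0\quad\mbox{whenever}\quad a_1+\dots+a_{n+1}<2m.
$$
For $n\geq3$, this bound and its translates under birational automorphisms determine the whole pseudoeffective cone of $\PP(\Omega_X)$. Moreover, every rational class in that cone has an effective multiple (Theorem \ref{thm: wehler}).

\medskip
In Section \ref{sec: enriques} we show that on an unnodal Enriques surface $Y$ the pseudoeffective cone of $\PP(\Omega_Y)$ is spanned by the divisors attached to the elliptic fibrations (Theorem \ref{thm: enriques}). In terms of Cossec's function $\phi$, the bundle $\Omega_Y\tw{D}$ is pseudoeffective exactly when $D.A\geq2\phi(A)$ for all ample $A$. For four classical polarizations $A$, the least $t$ for which $\Omega_Y\tw{tA}$ is pseudoeffective, respectively nef, is as follows.

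\begin{center}
\smallskip
\begin{tabular}{|l|c|c|c|c|}
\hline
polarization & double plane & Cossec--Verra & Enriques sextic & Fano\\
\hline
degree & $2$ & $4$ & $6$ & $10$\\
\hline
pseudoeffective & $1$ & $1$ & $2/3$ & $3/5$\\
\hline
nef & $2$ & $1$ & $1$ & $2/3$\\
\hline
\end{tabular}
\smallskip
\end{center}

In Section \ref{sec: nef} we find all line bundles $L$ for which $\Omega_Y\otimes L$ is nef or ample. In the borderline cases the answer is not numerical, but depends on the singular fibres of one elliptic fibration. The lattice theory needed in Sections \ref{sec: enriques} and \ref{sec: nef} is collected in an appendix (Section \ref{app: lattice}). We work over $\CC$ throughout.

\section{Three elliptic pencils on a $(2,2,2)$ surface}\label{sec: surfaces}
For a smooth projective variety $X$, let $\pi:\PP(\Omega_X)\to X$ be the bundle of one-dimensional quotients of $\Omega_X$, that is, of tangent directions. We write $\xi$ for the tautological class and suppress $\pi^*$ from the notation. Effective divisors in $|m\xi+N|$ correspond to nonzero sections of $\Sym^m\Omega_X\otimes N$, with $m\geq0$. For $D\in N^1(X)_\RR$, we call $\Omega_X\tw{D}$ pseudoeffective, big, nef or ample when $\xi+D$ has that property. If $X$ is a surface with $K_X\equiv0$, then
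\begin{equation}\label{cubic}
\prod_{i=1}^3(m_i\xi+D_i)=m_1D_2.D_3+m_2D_1.D_3+m_3D_1.D_2-m_1m_2m_3\,c_2(X).
\end{equation}
A twisted $1$-form with isolated zeros on a surface defines a prime divisor in $\PP(\Omega_X)$, consisting of the directions that it annihilates. For elliptic fibrations these divisors were used by H\"oring and Peternell \cite{HP20}, and by Faro \cite{Far26} in the Enriques case.

\medskip
Now let $X\subset(\PP^1)^{n+1}$ be a smooth hypersurface of multidegree $(2,\dots,2)$, with $n\geq2$. Let $p_i:X\to\PP^1$ be the $i$-th projection, put $H_i=p_i^*\OO(1)$, and let $q_i:X\to(\PP^1)^n$ forget the $i$-th factor. In coordinates $[x:y]$ on that factor, $X$ has an equation
$$
\alpha x^2+\beta xy+\gamma y^2=0,
$$
and $q_i$ is a finite double cover away from $Z_i=\{\alpha=\beta=\gamma=0\}\subset(\PP^1)^n$. We call $X$ a \emph{Wehler manifold} if every $Z_i$ has codimension at least three. This holds for general $X$. For $n=2$ it means that the $q_i$ are finite.

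\medskip
On a Wehler manifold the covering involution $\sigma_i$ of $q_i$ is an automorphism of $X\setminus q_i^{-1}(Z_i)$, whose complement has codimension at least two. The divisor $\{y=0\}$ pushes forward under $q_i$ to $\{\alpha=0\}$, so
\begin{equation}\label{involution}
\sigma_i^*H_i=-H_i+2\sum_{j\neq i}H_j,\qquad \sigma_i^*H_j=H_j\ \mbox{ for }j\neq i.
\end{equation}

\medskip
For the rest of this section $n=2$. Then $X$ is a K3 surface and $H_i.H_j=2$ for $i\neq j$. Put $H=H_1+H_2+H_3$, so that $H.H_i=4$ and $H^2=12$. The differential $dp_i$ is a section of $\Omega_X(2H_i)$, and we let $S_i\in|\xi+2H_i|$ be its divisor.

\begin{Lem}\label{lem: three}
Let $X$ be a Wehler surface.
\begin{enumerate}
\item[(a)] The forms $dp_i$ have isolated zeros, and $S_1\cap S_2\cap S_3=\varnothing$.
\item[(b)] Every irreducible curve $C\subset S_1\cap S_2$ satisfies $H_3.C=(H_1+H_2).C=-\frac12\,\xi.C$.
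\end{enumerate}
\end{Lem}

\begin{proof}
A fibre of $p_i$ is a curve of bidegree $(2,2)$ in $\PP^1\times\PP^1$. It contains no ruling, because the maps $q_j$ are finite. If it were nonreduced, it would therefore be twice a smooth rational curve of bidegree $(1,1)$. That curve would have self-intersection zero, which is impossible on a K3 surface. Hence the zeros of $dp_i$ are isolated. Since $(p_1,p_2,p_3)$ is an embedding, no tangent direction is annihilated by all three forms. This proves (a).

\medskip
By (a), the curve $C$ is disjoint from $S_3$. Thus $(\xi+2H_3).C=0$, and $C$ is not a fibre of $\pi$. Along the curve $\pi(C)$ the forms $dp_1$ and $dp_2$ annihilate a common direction, so $q_3=(p_1,p_2)$ is ramified there and $\sigma_3$ fixes $\pi(C)$ pointwise. Consequently $H_3.C=\sigma_3^*H_3.C$, and \eqref{involution} gives $H_3.C=(H_1+H_2).C$.
\end{proof}

\begin{Prop}\label{prop: surface}
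On a Wehler surface $X$ the class $\xi+H$ is nef. If $N$ is a line bundle with $H^0(X,\Sym^m\Omega_X\otimes N)\neq0$, then $N.H\geq8m$.
\end{Prop}

\begin{proof}
Let $C\subset\PP(\Omega_X)$ be an irreducible curve. If $C$ lies on two of the $S_i$, then $(\xi+H).C=0$ by Lemma \ref{lem: three}(b). Otherwise we may assume that it lies on neither $S_2$ nor $S_3$. In that case $\xi+H=\frac12(S_2+S_3)+H_1$ has nonnegative degree on $C$.

\medskip
The inequality $N.H\geq8m$ is linear in the class $m\xi+N$, so it is enough to check it for prime divisors $T\equiv m\xi+N$. For $T=S_i$ it is an equality. Any other $T$ meets $S_1+S_2+S_3\equiv3\xi+2H$ in an effective $1$-cycle, and \eqref{cubic} with $c_2=24$ gives
$$
0\leq(m\xi+N)(3\xi+2H)(\xi+H)=5N.H-48m.
$$
Thus $N.H\geq\frac{48}5m\geq8m$.
\end{proof}

\section{Wehler manifolds of higher dimension}\label{sec: wehler}
A Wehler manifold of dimension $n$ is fibred in Wehler surfaces in $\binom{n+1}{3}$ ways. A symmetric differential may restrict to zero on the fibres of all these fibrations, so we apply Proposition \ref{prop: surface} to its leading term along each of them. We then need to bound the orders of vanishing on average. The following lemma is an averaged form of the computation of the Waldschmidt constant of a star configuration by Bocci and Harbourne \cite{BH10}.

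\begin{Lem}\label{lem: star}
Let $E$ be an $n$-dimensional vector space over a field, and let $\omega_1,\dots,\omega_{n+1}\in E$ be such that any $n$ of them form a basis. For $0\neq s\in\Sym^mE$ and $J\subset\{1,\dots,n+1\}$, let $\nu_J(s)$ be the largest $k$ such that $s$ lies in the $k$-th power of the ideal $(\omega_j:j\in J)$. If $0\leq c\leq n-2$, then the average of $\nu_J(s)$ over all $J$ with $|J|=c$ is at most $cm/(n+1)$.
\end{Lem}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. For $|J|=c$ the elements $\omega_j$, $j\in J$, are part of a basis, so $\nu_J$ is additive on products. Moreover, $\nu_J(\omega_i)$ equals $1$ if $i\in J$ and $0$ otherwise. The claim is therefore an equality for $s=\omega_i$, and we may assume that $s$ is divisible by none of the $\omega_i$.

\medskip
The image $s_i$ of $s$ in $\Sym^m(E/\omega_i)$ is then nonzero, and $\nu_J(s)\leq\nu_{J\setminus\{i\}}(s_i)$ whenever $i\in J$. Apply the induction hypothesis to the images in $E/\omega_i$ of the other $n$ vectors. It shows that the average of $\nu_J(s)$ over the sets $J$ containing $i$ is at most $(c-1)m/n\leq cm/(n+1)$. Averaging over $i$ finishes the proof.
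\end{proof}

The classes $H_i$ are linearly independent. For $n\geq3$ they form a basis of the Picard group, by the Lefschetz theorem. For $D=\sum a_iH_i$ we write $\ell(D)=\sum a_i$.

\begin{Prop}\label{prop: vanishing}
Let $X$ be a Wehler manifold of dimension $n\geq2$, and let $D=\sum a_iH_i$ with integers $a_i$. If $H^0(X,\Sym^m\Omega_X\otimes\OO_X(D))\neq0$, then $\ell(D)\geq2m$.
\end{Prop}

\begin{proof}
Let $s$ be a nonzero section. Take $E=\Omega_{\CC(X)/\CC}$ and $\omega_i=du_i$, where $u_i$ is an affine coordinate on the $i$-th factor. Any $n$ of the $\omega_i$ form a basis, since each $q_i$ is generically finite. After trivializing $\OO_X(D)$ at the generic point we can view $s$ as an element of $\Sym^mE$. Put $\nu_J=\nu_J(s)$.

\medskip
Fix $J$ with $|J|=n-2$, and consider the projection $p_J:X\to(\PP^1)^J$. Its general fibre $X_b$ is a smooth surface of tridegree $(2,2,2)$. For $i\notin J$ the set $Z_i$ has dimension at most $n-3$, so it does not dominate $(\PP^1)^J$. Hence $X_b$ is a Wehler surface.

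\medskip
Choose a dense open set $B\subset(\PP^1)^J$ over which $p_J$ is smooth. On $U=p_J^{-1}(B)$, the subbundle $M=p_J^*\Omega_B\subset\Omega_U$ induces a filtration of $\Sym^m\Omega_U$ by subbundles, with graded pieces
$$
\Sym^kM\otimes\Sym^{m-k}\Omega_{U/B},\qquad 0\leq k\leq m.
$$
By the definition of $\nu_J$, the section $s$ lies in the step $k=\nu_J$ of this filtration twisted by $D$, and its image in the corresponding graded piece is nonzero. This image remains nonzero on the general fibre $X_b$, where $M$ is trivial. We obtain a nonzero section of $\Sym^{m-\nu_J}\Omega_{X_b}\otimes\OO_{X_b}(\sum_{i\notin J}a_iH_i)$, and Proposition \ref{prop: surface} yields
$$
\sum_{i\notin J}a_i\geq2(m-\nu_J).
$$

Now average over $J$. Each index is omitted by a fraction $3/(n+1)$ of these sets, so Lemma \ref{lem: star} gives
$$
\frac{3\,\ell(D)}{n+1}\geq2\Bigl(m-\frac{(n-2)m}{n+1}\Bigr)=\frac{6m}{n+1}.\qedhere
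$$
\end{proof}

Let $W$ be the group generated by the linear maps \eqref{involution}, and let it act on classes $m\xi+D$ by fixing $\xi$. Because $\sigma_i$ is an isomorphism in codimension one, it identifies the sections of $\Sym^m\Omega_X\otimes N$ with those of $\Sym^m\Omega_X\otimes\sigma_i^*N$. Hence $W$ preserves effectivity and pseudoeffectivity. Let
$$
\Pi=\Bigl\{m\xi+\sum a_iH_i\ :\ m\geq0,\ a_i\geq0,\ \sum a_i\geq2m\Bigr\}.
$$
This is the cone spanned by the classes $H_i$ and $\xi+2H_i$. All of them are effective, the latter because of the sections $dp_i$.

\begin{Thm}\label{thm: wehler}
Let $X$ be a Wehler manifold of dimension $n\geq3$, and let $m\xi+D$, with $D=\sum a_iH_i$, be a real divisor class on $\PP(\Omega_X)$.
\begin{enumerate}
\item[(a)] The class is pseudoeffective if and only if $m\geq0$ and $\ell(wD)\geq2m$ for all $w\in W$.
\item[(b)] If the class is rational and pseudoeffective, then it lies in a $W$-translate of $\Pi$. In particular it has an effective multiple.
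\item[(c)] The class is nef if and only if $a_i\geq2m\geq0$ for all $i$, and ample if and only if these inequalities are strict.
\end{enumerate}
In particular, for nef $D$ the bundle $\Omega_X\tw{D}$ is pseudoeffective if and only if $\sum a_i\geq2$.
\end{Thm}

\begin{proof}
The inequalities in (a) hold for effective divisors by Proposition \ref{prop: vanishing} and $W$-invariance. They therefore hold for all pseudoeffective classes.

\medskip
Conversely, suppose that a rational class satisfies them. We use the reduction by which Cantat and Oguiso \cite{CO15} described the movable cone of $X$. If some $a_i$ is negative, then
$$
\ell(\sigma_i^*D)=\ell(D)+(2n-2)a_i<\ell(D).
$$
The numbers $\ell(wD)$ have a common denominator and are bounded below by $2m$. After finitely many such steps we thus reach a class with nonnegative coefficients, and this class lies in $\Pi$. This proves (b), as well as (a) for rational classes.

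\medskip
Now let $m\xi+D$ be a real class satisfying the inequalities. After scaling, $m$ is $0$ or $1$. Since $H_i$ is effective, we have $\ell(wH_i)\geq0$ for all $w$. So the inequalities persist for $D+\sum\epsilon_iH_i$ with $\epsilon_i>0$. We can make this class rational with arbitrarily small $\epsilon_i$, and (a) follows.

\medskip
The bundle $\Omega_X$ is a quotient of $\bigoplus\OO_X(-2H_i)$. Hence $\xi+2\sum H_i$ is nef, and so is every class with $a_i\geq2m\geq0$. On the other hand, $Z_i$ is cut out by three ample divisors in $(\PP^1)^n$, so it is nonempty for $n\geq3$. A fibre $R\cong\PP^1$ of $q_i$ over a point of $Z_i$ has $D.R=a_i$. The quotient $\Omega_X|_R\to\Omega_R$ lifts it to a curve on which $m\xi+D$ has degree $a_i-2m$. Lines in the fibres of $\pi$ show that nef classes have $m\geq0$. This determines the nef cone, and the ample cone is its interior.
\end{proof}

\begin{Rem}
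Parts (a) and (b) hold, with the same proof, on every Wehler surface for classes $D$ in the span of $H_1,H_2,H_3$. Indeed, Proposition \ref{prop: surface} applies to all line bundles, so its inequality passes to the pseudoeffective cone whatever the Picard number is.
\end{Rem}

\section{Pseudoeffective twists on unnodal Enriques surfaces}\label{sec: enriques}
Let $Y$ be an Enriques surface that is unnodal, meaning that no smooth rational curve lies on it. We use the following standard facts \cite{CD89,BHPV}. The lattice $\Num(Y)$ is even and unimodular of signature $(1,9)$, the nef cone is the closure of the positive cone, and $c_2(Y)=12$. Let $\FF\subset\Num(Y)$ be the set of primitive isotropic nef classes. Each $F\in\FF$ determines an elliptic fibration $f_F:Y\to\PP^1$ with irreducible fibres of class $2F$. Exactly two fibres are multiple. Both are double, and their reductions, the \emph{half-fibres}, are smooth or nodal curves of class $F$.

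\medskip
The differential of $f_F$ vanishes to first order along the two half-fibres and along no other curve. Dividing by their equations gives a $1$-form with isolated zeros and values in a line bundle of class $2F$. We denote the corresponding prime divisor by
$$
S_F\subset\PP(\Omega_Y),\qquad S_F\equiv\xi+2F.
$$

For a nef real class $A$, put $\phi(A)=\inf_{F\in\FF}A.F$. Two kinds of polarization will matter. A \emph{Fano class} is a class $\Delta=\frac13(F_1+\dots+F_{10})$ with $F_i\in\FF$ and $F_i.F_j=1$ for $i\neq j$. A \emph{Cossec--Verra class} is a class $G=F+F'$ with $F,F'\in\FF$ and $F.F'=2$. Distinct elements of $\FF$ have positive intersection, so
$$
\Delta^2=10,\quad\phi(\Delta)=3,\qquad G^2=4,\quad\phi(G)=2.
$$

\medskip
Let $\rho:X\to Y$ be the K3 cover. If $F_1,F_2,F_3\in\FF$ have pairwise intersection one, then the three elliptic pencils $|\rho^*F_i|$ embed $X$ in $(\PP^1)^3$ as a surface of tridegree $(2,2,2)$. This is proved by Borisov and Nuer \cite[Appendix]{BN18}, who use it to present $\Omega_Y$ as a quotient of $\bigoplus\OO_Y(-2F_i)$. Part (a) of the next lemma restates that presentation.

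\begin{Lem}\label{lem: triple}
Let $F_1,F_2,F_3\in\FF$ have pairwise intersection one.
\begin{enumerate}
\item[(a)] $S_{F_1}\cap S_{F_2}\cap S_{F_3}=\varnothing$.
\item[(b)] Every irreducible curve $C\subset S_{F_1}\cap S_{F_2}$ satisfies $F_3.C=(F_1+F_2).C=-\frac12\,\xi.C$.
\end{enumerate}
\end{Lem}

\begin{proof}
In the embedding above we have $H_i=\rho^*F_i$. The classes $F_i+F_j$ with $i\neq j$ are ample, so $X$ is a Wehler surface. The map $f_{F_i}\circ\rho$ factors through $p_i$. Hence $dp_i$ and the pullback of the form defining $S_{F_i}$ are generically proportional, and both have isolated zeros. It follows that $S_i$ is the preimage of $S_{F_i}$ under the \'etale double cover $\PP(\Omega_X)\to\PP(\Omega_Y)$. Now apply Lemma \ref{lem: three}.
\end{proof}

\begin{Prop}\label{prop: nef}
If $D$ is an ample real class on $Y$ with $\phi(D)\geq2$, then $\Omega_Y\tw{D}$ is nef.
\end{Prop}

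\begin{proof}
By Proposition \ref{prop: lattice}(a), the class $D$ is the sum of a nef class and a convex combination of classes of the form $G$ and $\frac23\Delta$. So we only need to treat these two. Let $C\subset\PP(\Omega_Y)$ be an irreducible curve.

\medskip
By Proposition \ref{prop: lattice}(b), we can write $G=F_i+F_i'$ for $i=1,2,3$, where summands with different indices have intersection one. Thus $2(\xi+G)\equiv S_{F_i}+S_{F_i'}$. If $(\xi+G).C$ were negative, then for each $i$ the curve $C$ would lie on $S_{F_i}$ or on $S_{F_i'}$. This contradicts Lemma \ref{lem: triple}(a).

\medskip
Next let $3\Delta=F_1+\dots+F_{10}$. Suppose that $C$ lies on at most one of the $S_{F_i}$, say on none with $i\geq2$. Then
$$
\xi+\tfrac23\Delta\equiv\tfrac19\sum_{i=2}^{10}S_{F_i}+\tfrac29F_1
$$
has nonnegative degree on $C$. Suppose instead that $C\subset S_{F_1}\cap S_{F_2}$, and put $c=(F_1+F_2).C$. Lemma \ref{lem: triple}(b) gives $F_i.C=c$ for $i\geq3$ and $\xi.C=-2c$. Hence $\Delta.C=3c$ and $(\xi+\frac23\Delta).C=0$.
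\end{proof}

These nef classes are enough to find the boundary of the pseudoeffective cone.

\begin{Thm}\label{thm: enriques}
Let $Y$ be an unnodal Enriques surface. The pseudoeffective cone of $\PP(\Omega_Y)$ is the closed convex cone spanned by the divisors $S_F$, $F\in\FF$. More precisely, the following are equivalent for $D\in\Num(Y)_\RR$:
\begin{enumerate}
\item[(a)] $\Omega_Y\tw{D}$ is pseudoeffective;
\item[(b)] $D.F\geq0$, $D.G\geq4$ and $D.\Delta\geq6$ for all $F\in\FF$, all Cossec--Verra classes $G$ and all Fano classes $\Delta$;
\item[(c)] $D.A\geq2\phi(A)$ for every ample real class $A$;
\item[(d)] $D$ lies in the closed convex hull of $\{2F:F\in\FF\}$.
\end{enumerate}
\end{Thm}

\begin{proof}
To see that (a) implies (b), it is enough to show that every prime divisor $T\equiv m\xi+N$ satisfies
$$
N.F\geq0,\qquad N.G\geq4m,\qquad N.\Delta\geq6m.
$$
On a general fibre of $f_F$ the bundle $\Sym^m\Omega_Y$ is an iterated extension of trivial line bundles. Its twist by $N$ has a nonzero section there, which gives the first inequality. Since $\xi+G$ is nef, the second follows from
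$$
0\leq(m\xi+N)(\xi+G)^2=2N.G-8m.
$$
For the third, write $3\Delta=F_1+\dots+F_{10}$. Equality holds if $T$ is one of the $S_{F_i}$. Otherwise $T$ meets $\sum S_{F_i}\equiv2(5\xi+3\Delta)$ in an effective $1$-cycle. As $3\xi+2\Delta$ is nef, we get
$$
0\leq(m\xi+N)(5\xi+3\Delta)(3\xi+2\Delta)=19N.\Delta-120m,
$$
so $N.\Delta\geq\frac{120}{19}m\geq6m$.

\medskip
Condition (b) says that $D.A\geq2\phi(A)$ for $A=F$, $G$ and $\Delta$. It implies (c) by Proposition \ref{prop: lattice}(a).

\medskip
Suppose that (d) fails. A separating hyperplane gives a class $A$ with $D.A<\inf_{F\in\FF}2A.F$. The rays spanned by elements of $\FF$ are dense in the boundary of the nef cone, since this boundary is a rational quadric with a rational point. If $A$ were not nef, it would be negative on a nonempty open set of boundary rays, and hence unbounded below on $\FF$. So $A$ is nef and $D.A<2\phi(A)$. Adding a small ample class to $A$ does not decrease $\phi$, so it preserves this inequality. Thus (c) fails.

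\medskip
Finally, (d) implies (a) because $S_F\equiv\xi+2F$. The pseudoeffective cone is the closure of its part with positive coefficient of $\xi$, so the first assertion follows.
\end{proof}

\begin{Cor}
For a line bundle $L$ on $Y$, the bundle $\Omega_Y\otimes L$ is big if and only if $L$ is ample, $L^2\geq4$, and $L$ is not a Cossec--Verra class.
\end{Cor}

\begin{proof}
Under these conditions the Hodge index theorem gives $L.G\geq5$ and $L.\Delta\geq7$ for all $G$ and $\Delta$. Hence $\xi+\frac67L$ is pseudoeffective. The class $\xi+L$ lies in the interior of the segment joining it to the ample class $\xi+tL$, $t\gg0$, and is therefore big.

\medskip
Conversely, if $\xi+L$ is big, then $L$ is an interior point of the convex hull in (d). So $L$ is ample and satisfies the inequalities in (b) strictly. This excludes $L\equiv G$. If $L^2=2$, then $L.F_1=1$ for some $F_1\in\FF$ by Proposition \ref{prop: lattice}(c). Then $L\equiv F_1+F_2$ with $F_2\in\FF$ and $F_1.F_2=1$, and Proposition \ref{prop: lattice}(d) provides a Fano class with $L.\Delta=6$. So this case is excluded as well.
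\end{proof}

\begin{Rem}
We can now justify the table in the introduction. Let $3\Delta=F_1+\dots+F_{10}$. The four polarizations are $F_1+F_2$, $G$, $F_1+F_2+F_3$ and $\Delta$. By (b) and (d), the pseudoeffective threshold is $2/k$ for $F_1+\dots+F_k$, and it is $1$ for $G$. The nef thresholds are at most $2/\phi$ by Proposition \ref{prop: nef}. For $G$ this equals the pseudoeffective threshold. In the other three cases it is optimal because
\begin{equation}\label{tangency}
(\xi+D).S_{F_1}.S_{F_2}=2\bigl(D.(F_1+F_2)-4\bigr)\qquad\mbox{whenever }F_1.F_2=1.
\end{equation}
\end{Rem}

\section{Nef and ample twists by line bundles}\label{sec: nef}
We keep the notation of the previous section. Proposition \ref{prop: nef} leaves open nefness when $\phi=1$ and ampleness when $\phi=2$. Here the singular fibres play a role.

\begin{Thm}\label{thm: nef}
Let $L$ be a line bundle on an unnodal Enriques surface $Y$.
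\begin{enumerate}
\item[(a)] $\Omega_Y\otimes L$ is nef if and only if $L$ is ample and one of the following holds:
\begin{itemize}
\item $\phi(L)\geq2$;
\item $L^2\geq8$, and $L.F=1$ for some $F\in\FF$ such that $f_F$ has smooth half-fibres and no cuspidal fibre.
\end{itemize}
\item[(b)] $\Omega_Y\otimes L$ is ample if and only if $L$ is ample and one of the following holds:
\begin{itemize}
\item $\phi(L)\geq3$;
\item $\phi(L)=2$, exactly one $F\in\FF$ has $L.F=2$, and the half-fibres of $f_F$ are smooth.
\end{itemize}
\end{enumerate}
\end{Thm}

\begin{proof}
We begin with necessity. If $\Omega_Y\otimes L$ is nef, then so is its determinant, and $(\xi+L)^3=3L^2-12\geq0$. Hence $L$ is ample.

\medskip
Let $\nu:\PP^1\to Y$ be the normalization of a singular fibre or half-fibre of $f_F$. The image of $\nu^*\Omega_Y\to\Omega_{\PP^1}$ is a line bundle of degree $-2$ if the curve is nodal, and of degree $-3$ if it is cuspidal. So $\nu^*(\Omega_Y\otimes L)$ has a quotient line bundle of degree
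\begin{equation}\label{fibres}
2L.F-2,\qquad 2L.F-3,\qquad L.F-2
\end{equation}
for a nodal fibre, a cuspidal fibre and a nodal half-fibre, respectively. Some nonmultiple fibre is singular, since the half-fibres contribute at most $2$ to the Euler number $12$. Together with the formula $(\xi+L)^2.S_F=L^2+4L.F-12$, this shows that the conditions in (a) are necessary.

\medskip
Suppose that $\Omega_Y\otimes L$ is ample. Then $L^2>4$. By \eqref{fibres} we have $\phi(L)\geq2$, and the half-fibres of $f_F$ are smooth whenever $L.F=2$. If distinct $F_1,F_2\in\FF$ both had degree two, the Hodge index theorem would give $16\geq2L^2\,(F_1.F_2)$, so $F_1.F_2=1$. By \eqref{tangency}, the class $\xi+L$ would then have degree zero on the nonzero effective cycle $S_{F_1}.S_{F_2}$. So the conditions in (b) are necessary too.

\medskip
We turn to sufficiency in (b). If $\phi(L)\geq3$, then $\Omega_Y\tw{\frac23L}$ is nef, and therefore $\Omega_Y\otimes L$ is ample. In the second case, $\Omega_Y\tw{\frac78L}$ is ample on every fibre of $f_F$. Indeed, on a smooth fibre or half-fibre $\Omega_Y$ is an extension of line bundles of degree zero. On the normalization of a singular fibre it is an extension of line bundles of degree at least $-3$, while the twist has degree $\frac72$. Thus $\xi+\frac78L$ is relatively ample over $\PP^1$, and $\xi+N$ is ample for $N=\frac78L+aF$ with $a\gg0$ \cite[Section 1.7]{Laz04}.

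\medskip
Write $L=\epsilon N+(1-\epsilon)L'$ with small $\epsilon>0$. Then $L'.F>2$, and $L'-\frac23L$ is ample. All other elements of $\FF$ have degree at least three with respect to $L$, so $\phi(L')\geq2$. By Proposition \ref{prop: nef}, the class $\xi+L=\epsilon(\xi+N)+(1-\epsilon)(\xi+L')$ is ample.

\medskip
It remains to prove nefness in the second case of (a). Put $F_1=F$. Then $L\equiv aF_1+F_2$ with $F_2\in\FF$, $F_1.F_2=1$ and $a=\frac12L^2\geq4$, and we may assume that $a=4$. Since $\xi+L\equiv S_{F_1}+2F_1+F_2$, only curves on $S_{F_1}$ need to be considered. Complete $F_1,F_2$ to a triple as in Lemma \ref{lem: triple}, using Proposition \ref{prop: lattice}(d), and pass to the K3 cover $X$.

\medskip
By our hypothesis, every singular fibre of $p_1$ maps isomorphically onto a nodal fibre of $f_F$. So $dp_1$ has $c_2(X)=24$ simple zeros $z_k$, lying on distinct fibres. The exact sequence
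$$
0\to\OO_X(-2H_1)\to\Omega_X\to\mathcal I_{\{z_1,\dots,z_{24}\}}(2H_1)\to0
$$
identifies $S_1$ with the blow-up of $X$ at the $z_k$, and $\xi|_{S_1}$ with $2H_1-\sum E_k$, where the $E_k$ are the exceptional curves. We must show that
$$
M=6H_1+H_2-\sum_{k=1}^{24}E_k
$$
is nef on $S_1$. It has degree $1$ on $E_k$, degree $2$ on a smooth fibre of $p_1$, and degree $0$ on the strict transform of a nodal fibre.

\medskip
For the curves that dominate the base of $p_1$ we introduce a vector bundle. The map $(p_1,p_2)$ is a double cover of $\PP^1\times\PP^1$, branched along a curve $g(t,x)=0$ of bidegree $(4,4)$. The images $(t_k,x_k)$ of the $z_k$ are the common zeros of the two partial derivatives of $g$ with respect to the homogeneous coordinates of $x$. Let $b:\Gamma\to\PP^1$ be the double cover branched at the $24$ points $t_k$. Let
$$
V\subset H^0(\PP^1,\OO(1))\otimes\OO_\Gamma
$$
be the subsheaf of linear forms in $x$ whose value at the point over $t_k$ vanishes at $x_k$, for every $k$. It has rank two and degree $-24$.

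\medskip
We claim that $V$ is semistable. If not, its maximal destabilizing line subbundle is invariant under the involution of $\Gamma$. It is then equal to $V\cap b^*\OO(-e)$ for a line subbundle $\OO(-e)\subset H^0(\PP^1,\OO(1))\otimes\OO_{\PP^1}$. The latter defines an irreducible curve $\Sigma\subset\PP^1\times\PP^1$ of degree $e$ in $t$ and degree one in $x$. Let $r$ be the number of points $(t_k,x_k)$ on $\Sigma$. The destabilizing subbundle has degree $-2e-(24-r)>-12$, so
$$
r>2e+12.
$$
Since $r\leq24$, this gives $e\leq5$. The two partial derivatives of $g$ have bidegree $(4,3)$ and finitely many common zeros, so one of them does not vanish identically on $\Sigma$. Hence $r\leq3e+4$, which gives $e\geq9$. This contradiction proves the claim.

\medskip
Now let $C\subset S_1$ be an irreducible curve dominating $\PP^1$. Choose a smooth projective curve $C'$ with finite maps to $C$ and to $\Gamma$ over $\PP^1$. Evaluation of linear forms gives a nonzero map $V_{C'}\to\OO_{C'}(H_2)$. Near a point over $z_k$, its image is generated by $x-x_k$ and a square root of $t-t_k$. We have $x-x_k\in\mathfrak m_{z_k}$ and $t-t_k\in\mathfrak m_{z_k}^2$, so both generators vanish on the pullback of $E_k$. The map therefore factors through $\OO_{C'}(H_2-\sum E_k)$. Semistability is preserved by finite pullback in characteristic zero, so
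$$
\deg_{C'}\Bigl(H_2-\sum E_k\Bigr)\geq\mu(V_{C'})=-12\deg(C'/\Gamma)=-6\deg_{C'}H_1.
$$
That is, $M.C\geq0$.
\end{proof}

\begin{Rem}
Theorem \ref{thm: nef} concerns twists by line bundles. We have not determined for which real classes $D$ with $1\leq\phi(D)<2$ the bundle $\Omega_Y\tw{D}$ is nef, and we make no claim about nodal Enriques surfaces.
\end{Rem}

\section{Appendix: The function $\phi$ and the holes of $E_8$}\label{app: lattice}
We describe the function $\phi$ by means of the positive definite root lattice $E_8$. The vertices of its Voronoi cells are called \emph{holes}, and they are of two kinds \cite[Chapters 4 and 21]{CS99}. A \emph{deep hole} is at distance $1$ from the lattice, and its nearest lattice points are the $16$ vertices of a regular cross-polytope centred at the hole. A \emph{shallow hole} has $9$ nearest lattice points, which form a regular simplex of edge length $\sqrt2$ centred at the hole. Every point of $E_8\otimes\RR$ other than a deep hole is at distance less than $1$ from the lattice.

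\medskip
Parts (c) and (d) below are classical \cite{CD89}. We include them because they come out of the same computation.

\begin{Prop}\label{prop: lattice}
Let $Y$ be an unnodal Enriques surface and $A$ an ample real class on $Y$.
\begin{enumerate}
\item[(a)] We can write $A=\sum c_kA_k$ with $c_k\geq0$ and $\phi(A)=\sum c_k\phi(A_k)$, where each $A_k$ is an element of $\FF$, a Cossec--Verra class or a Fano class.
\item[(b)] Every Cossec--Verra class has eight decompositions $F_i+F_i'$, with $F_i,F_i'\in\FF$, such that summands with different indices have intersection one.
\item[(c)] $\phi(A)^2\leq A^2$.
\item[(d)] Any $F,F'\in\FF$ with $F.F'=1$ belong to a set of ten elements of $\FF$ with pairwise intersection one.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $F_*\in\FF$. It lies in a hyperbolic plane in $\Num(Y)$, whose orthogonal complement is $E_8(-1)$. So we may write real classes as triples $(a,b,x)$ with $x\in E_8\otimes\RR$, in such a way that $F_*=(1,0,0)$ and
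$$
(a,b,x).(a',b',x')=ab'+a'b-\langle x,x'\rangle.
$$
The elements of $\FF$ having intersection one with $F_*$ are the classes $F_\lambda=(\frac12|\lambda|^2,1,\lambda)$ with $\lambda\in E_8$. For $A=(a,1,x)$ we find
\begin{equation}\label{distance}
A.F_\lambda=\tfrac12\bigl(A^2+|x-\lambda|^2\bigr),\qquad\mbox{and in particular}\qquad F_\lambda.F_\mu=\tfrac12|\lambda-\mu|^2.
\end{equation}

Let $\mu\in E_8$, and let $h$ be a vertex of its Voronoi cell. Let $A_h$ be the unique class of the form $(a,1,h)$ with $A_h.F_\mu=1$.

\medskip
Suppose that $h$ is shallow, with nearest lattice points $\lambda_1,\dots,\lambda_9$. By \eqref{distance}, the ten classes $F_*,F_{\lambda_1},\dots,F_{\lambda_9}$ have pairwise intersection one. Their sum has the form $(a,9,9h)$ and has intersection $9$ with $F_\mu$, so it equals $9A_h$. Thus $3A_h$ is a Fano class. Since $F_*$ and $\mu$ were arbitrary, this also proves (d).

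\medskip
Suppose that $h$ is deep. If $\lambda,\lambda'$ are opposite vertices of the cross-polytope, then $F_\lambda.F_{\lambda'}=2$, while any other two distinct vertices give intersection one. The class $F_\lambda+F_{\lambda'}$ has the form $(a,2,2h)$ and has intersection $2$ with $F_\mu$, so it equals $2A_h$. Thus $2A_h$ is a Cossec--Verra class with the eight decompositions required in (b). For both kinds of hole we have $\phi(A_h)=1$.

\medskip
Now let $A$ be ample, scaled so that $\phi(A)=1$. Only finitely many elements of $\FF$ have bounded degree, so we can choose $F_*$ with $A.F_*=1$. Then $A=(a,1,x)$. Let $\mu$ be a lattice point nearest to $x$, and write $x=\sum c_hh$ as a convex combination of vertices of the Voronoi cell of $\mu$. The difference $A-\sum c_hA_h$ is a multiple of $F_*$. Intersecting it with $F_\mu$ shows that
$$
A=\sum c_hA_h+(A.F_\mu-1)F_*.
$$
The last coefficient is nonnegative, $\phi(F_*)=0$, and $\sum c_h\phi(A_h)=1=\phi(A)$. This proves (a).

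\medskip
By \eqref{distance} we have $A^2=2A.F_\mu-|x-\mu|^2\geq1$, which is (c). Equality forces $x$ to be a deep hole and $A.F_\mu=1$, that is, $A=A_x$. Equality does hold when $2A$ is a Cossec--Verra class. So every such class arises from a deep hole, and (b) follows.
\end{proof}

\end{document}
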